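\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{nota}[thm]{Notations}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimD}{\dim_{\mathrm D}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\lbox}{\underline{\dim}_{\mathrm B}\,}

\begin{document}

\title{On unimodular eigenvalues and the growth of powers}
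\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any nondecreasing unbounded sequence $(w_n)$, we characterize the subsets of the unit circle which occur as the set of unimodular eigenvalues of an operator $T$ on a separable Hilbert space with $\|T^n\|=\mathcal O(w_n)$. We then close the gap between a theorem of Nikolski, which involves Hausdorff dimension, and its partial converse by El-Fallah and Ransford, which involves upper box dimension. The critical exponent in their problem is the directed lower packing dimension, whereas polynomial bounds on the powers are governed by the packing dimension. Both statements extend to Banach spaces of Fourier type $p$, and are sharp on $\ell^p$ for $1<p\le2$. Finally, for Ahlfors regular sets we prove Nikolski's theorem at the critical exponent, together with its converse.
\end{abstract}

\maketitle

\section{Introduction}

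Let $X$ be a separable complex Banach space and let $T$ be a bounded operator on $X$. We write $\sigma_p(T)$ for the set of eigenvalues of $T$ and $\T$ for the unit circle. The set $\sigma_p(T)\cap\T$ is called the \emph{unimodular point spectrum} of $T$.

Jamison \cite{Jam} proved in 1965 that this set is countable when $T$ is power bounded. Nikolski \cite{Nik} showed that, on a Hilbert space, a large unimodular point spectrum forces a definite rate of growth of $\|T^n\|$. El-Fallah and Ransford \cite{EFR} constructed operators which limit how far this can go. In terms of the Hausdorff dimension $\dimH$ and the upper box dimension $\ubox$, their results read as follows; finer versions can be found in the same works.

\begin{thm}[\cite{Nik,EFR}]\label{known}
Let $E$ be a closed subset of $\T$.
\begin{enumerate}
\item If $0<\alpha<\dimH E$, then every operator $T$ on a separable Hilbert space with $E\subset\sigma_p(T)$ satisfies $\sum_{n\ge1}n^{\alpha-1}\|T^n\|^{-2}<\infty$.
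\item If $\beta>\ubox E$, then some operator $T$ on a separable Hilbert space with $E\subset\sigma_p(T)$ satisfies $\sum_{n\ge1}n^{\beta-1}\|T^n\|^{-2}=\infty$.
\end{enumerate}
\end{thm}

The influence of the geometry of $X$ was studied by Ransford \cite{Ran}. Later work has concentrated on operators whose powers are bounded along a subsequence; see Ransford and Roginskaya \cite{RR}, Badea and Grivaux \cite{BG}, and Eisner and Grivaux \cite{EG}. That problem depends on the arithmetic of the subsequence, and we do not consider it here.

Theorem~\ref{known} leaves two questions open. What is the critical exponent when the two dimensions differ? And, beyond exponents, which sets of eigenvalues are compatible with a given rate of growth? We answer both, for arbitrary subsets of $\T$.

We identify $\T$ with $\mathbb R/\mathbb Z$ through $\theta\mapsto e^{2\pi i\theta}$, and measure lengths and distances in the variable $\theta$. For $k\ge0$, let $\D_k$ be the partition of $\T$ into the arcs $[j2^{-k},(j+1)2^{-k})$. We denote by $I_k(\lambda)$ the arc of $\D_k$ containing $\lambda$, and by $N_k(F)$ the number of arcs of $\D_k$ which meet a set $F$.

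\begin{df}\label{thin}
A \emph{weight} is a nondecreasing unbounded sequence $w=(w_n)_{n\ge1}$ of positive numbers. We put
\[
W_k:=w_{2^k},\qquad a_k:=W_k^{-2}-W_{k+1}^{-2},\qquad k\ge0.
\]
A set $E\subset\T$ is \emph{$w$-thin} if there are probability measures $\nu_0,\nu_1,\ldots$ on $\T$ such that
\begin{equation}\label{eq:thin}
\sum_{k\ge0}\frac{a_k}{\nu_k(I_k(\lambda))}<\infty\qquad\text{for every }\lambda\in E.
\end{equation}
Terms with $a_k=0$ are omitted.
\end{df}

Our main result, Theorem~\ref{main}, states that the unimodular point spectra of the operators on a separable Hilbert space with $\|T^n\|=\mathcal O(w_n)$ are exactly the $w$-thin $F_\sigma$ sets. No regularity is required of $w$. The theorem also contains a self-improvement property. A bound on the quadratic Ces\`aro means of a dense set of orbits of $T^*$ already forces thinness, and thinness produces an invertible operator $S$ with the same unimodular eigenvalues and with $\|S^{\pm n}\|\le1+\varepsilon w_n$.

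To prove necessity, we test the orbits of $T^*$ against superpositions of eigenvectors, as in \cite{Nik,Ran}. The new step is to apply this test to the martingale differences of an eigenvector field, so that the contributions of different scales can be added. To prove sufficiency, we use adjoints of multiplication operators on Dirichlet-type spaces over a tree. Such spaces are familiar in function theory; see, for instance, \cite{ARS}. A duality argument shows that the two conditions obtained in this way coincide.

We next return to Theorem~\ref{known}. We show in Theorem~\ref{exponents} that both dimensions can be replaced by a single one, the directed lower packing dimension studied by Zindulka \cite{Zin}. Neither of the earlier bounds is sharp: the critical exponent can be $1$ for a compact set of Hausdorff dimension $0$, and $0$ for a compact set of upper box dimension $1$. We also show that the infimum of the exponents $\gamma$ for which $\|T^n\|=\mathcal O(n^\gamma)$ is compatible with $E\subset\sigma_p(T)$ is half the packing dimension of $E$.

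\smallskip

The characterization is proved in Section~2. Section~3 determines the critical exponents, in the setting of spaces of Fourier type $p$. In Section~4 we treat the endpoint for Ahlfors regular sets, and we show that thinness is strictly weaker than the natural condition on covering numbers.

\section{Characterization of unimodular point spectra on Hilbert spaces}

Besides Definition~\ref{thin}, the characterization involves the following dual quantity.

\begin{nota}
For a probability measure $\mu$ on $\T$ and a nonempty set $F\subset\T$, let
\[
S_k(\mu):=\sum_{I\in\D_k}\mu(I)^{1/2},\qquad
\cR_w(F):=\sup_\mu\sum_{k\ge0}a_kS_k(\mu)^2,
\]
where the supremum is over the finitely supported probability measures on $F$. Note that $S_0(\mu)=1$ and that $S_k(\mu)$ is nondecreasing in $k$.
\end{nota}

\begin{thm}\label{main}
Let $w$ be a weight and let $E\subset\T$ be nonempty. The following are equivalent.
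\begin{enumerate}
\item There is an operator $T$ on a separable Hilbert space with $E\subset\sigma_p(T)$ and $\|T^n\|=\mathcal O(w_n)$.
\item There is an operator $T$ on a separable Hilbert space with $E\subset\sigma_p(T)$ such that
\[
\frac1n\sum_{t=0}^{n-1}\|T^{*t}y\|^2=\mathcal O(w_n^2)
\]
for every $y$ in a dense set.
\item $E$ is a countable union of sets $F$ with $\cR_w(F)<\infty$.
\item $E$ is $w$-thin.
\item For every $\varepsilon>0$, there is an invertible operator $T$ on $\ell^2$ with $E\subset\sigma_p(T)$ and $\|T^{\pm n}\|\le1+\varepsilon w_n$ for all $n\ge1$.
\end{enumerate}
Moreover, a set is the unimodular point spectrum of an operator $T$ on a separable Hilbert space with $\|T^n\|=\mathcal O(w_n)$ if and only if it is a $w$-thin $F_\sigma$ set.
\end{thm}

We shall use a standard decomposition of the point spectrum. Let $T$ act on a separable Banach space $X$, and let $(y_i)_{i\ge1}$ be a sequence in $X^*$ which separates the points of $X$. Then $\sigma_p(T)\cap\T$ is the union, over $i,m\ge1$, of the sets
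\begin{equation}\label{eq:Fim}
F_{i,m}:=\bigl\{\lambda\in\T:\ Tx=\lambda x\text{ for some $x$ with }\|x\|\le m,\ \langle x,y_i\rangle=1\bigr\}.
\end{equation}
If $X$ is reflexive, these sets are closed, by weak compactness of balls. On a Hilbert space we regard the $y_i$ as vectors, the inner product being linear in its first variable.

\subsection{A martingale estimate for eigenvector fields}

If $\mu$ is a finitely supported probability measure, $\E_k$ denotes the conditional expectation with respect to $\D_k$. It acts on both scalar and vector-valued functions in $L^2(\mu)$.

\begin{prop}\label{martingale}
Let $H$ be a Hilbert space, let $F\subset\T$ be nonempty, and let $x\colon F\to H$ satisfy $\|x(\lambda)\|\le M$. Assume that there are vectors $v_0,v_1,\ldots$ in $H$ such that
\[
\langle x(\lambda),v_t\rangle=\lambda^t\quad(\lambda\in F,\ t\ge0),
\qquad
\frac1n\sum_{t=0}^{n-1}\|v_t\|^2\le w_n^2\quad(n\ge1).
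\]
Then $\cR_w(F)\le(72M)^2$.
\end{prop}

\begin{proof}
Replacing $w$, $v_t$ and $x$ by $w/w_1$, $v_t/w_1$ and $w_1x$, we may assume that $w_1=1$. Then $M\ge1$, because $\langle x(\lambda),v_0\rangle=1$ and $\|v_0\|\le1$. Fix a finitely supported probability measure $\mu$ on $F$, and write $S_k=S_k(\mu)$. Arcs of $\mu$-measure zero are ignored below. We first prove that
\begin{equation}\label{eq:twoscale}
S_{k+2}\le4S_l+4W_k\|(\E_{k+2}-\E_l)x\|_{L^2(\mu;H)},
\qquad k\ge0,\quad 0\le l\le k+2.
\end{equation}

Put $n=2^k$, and let $\zeta_I$ be the midpoint of $I\in\D_{k+2}$. These $4n$ points are equally spaced. Hence, for any vectors $b_I$ in a Hilbert space,
\begin{equation}\label{eq:parseval}
\frac1n\sum_{t=0}^{n-1}\Big\|\sum_I\zeta_I^{-t}b_I\Big\|^2
\le\frac1n\sum_{t=0}^{4n-1}\Big\|\sum_I\zeta_I^{-t}b_I\Big\|^2
=4\sum_I\|b_I\|^2.
\end{equation}
For an arc $J$, let $x_J$ be the $\mu$-average of $x$ over $J$. Then $\langle x_J,v_t\rangle$ is the $\mu$-average of $\lambda^t$ over $J$. For $I\in\D_{k+2}$, let $\widehat I$ be the arc of $\D_l$ containing $I$, and set
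\[
A:=\frac1n\sum_{t=0}^{n-1}\sum_I\mu(I)^{1/2}\zeta_I^{-t}\langle x_I,v_t\rangle,
\qquad
B:=\frac1n\sum_{t=0}^{n-1}\sum_I\mu(I)^{1/2}\zeta_I^{-t}\langle x_{\widehat I},v_t\rangle.
\]
If $\lambda\in I$ and $0\le t<n$, the argument of $(\lambda/\zeta_I)^t$ is at most $\pi/4$ in absolute value. Therefore $\operatorname{Re}A\ge S_{k+2}/2$. Since $|\langle x_J,v_t\rangle|\le1$, the Cauchy--Schwarz inequality and \eqref{eq:parseval} give
\[
|B|\le\sum_{J\in\D_l}\frac1n\sum_{t=0}^{n-1}\Big|\sum_{I\subset J}\mu(I)^{1/2}\zeta_I^{-t}\Big|
\le2\sum_{J\in\D_l}\mu(J)^{1/2}=2S_l.
\]
The same two inequalities, now with $b_I=\mu(I)^{1/2}(x_I-x_{\widehat I})$, give
\[
|A-B|\le2W_k\Big(\sum_I\mu(I)\|x_I-x_{\widehat I}\|^2\Big)^{1/2}
=2W_k\|(\E_{k+2}-\E_l)x\|_{L^2(\mu;H)}.
\]
These three estimates prove \eqref{eq:twoscale}.

We now group the scales according to the size of the weight. Put $h_{-1}=0$ and
\[
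h_j:=2+\max\{k:\ W_k<8^{j+1}\},\qquad
d_j:=\|(\E_{h_j}-\E_{h_{j-1}})x\|_{L^2(\mu;H)},\qquad j\ge0.
\]
Martingale differences are orthogonal, so $\sum_jd_j^2\le M^2$. By \eqref{eq:twoscale}, the numbers $s_j:=8^{-j}S_{h_j}$ satisfy
\[
s_{-1}=8,\qquad s_j\le\tfrac12s_{j-1}+32d_j\quad(j\ge0).
\]
The quantity $\Sigma:=(\sum_{j\ge0}s_j^2)^{1/2}$ is finite, because $\mu$ has finite support and hence $(S_k)$ is bounded. Thus $\Sigma\le\frac12(8+\Sigma)+32M$, which gives $\Sigma\le8+64M\le72M$.

Finally, consider the indices $k$ with $8^j\le W_k<8^{j+1}$. They satisfy $S_k\le S_{h_j}$, and the corresponding $a_k$ add up to at most $8^{-2j}$. Hence $\sum_ka_kS_k^2\le\Sigma^2\le(72M)^2$.
\end{proof}

The next lemma turns this estimate into the pointwise condition \eqref{eq:thin}.

\begin{lemma}\label{duality}
If $\cR_w(F)<\infty$, then $F$ is $w$-thin. A countable union of $w$-thin sets is $w$-thin.
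\end{lemma}

\begin{proof}
Since $w$ is unbounded, $a_K>0$ for infinitely many $K$. Fix such a $K$, and choose one point of $F$ in each arc of $\D_K$ which meets $F$. Among the probability measures on these points, let $\mu$ maximize
\[
\Phi(\mu):=\sum_{k\le K}a_kS_k(\mu)^2.
\]
Every chosen point has positive mass. Indeed, if $\mu(\{\lambda\})=0$, then
\[
\Phi\bigl((1-t)\mu+t\delta_\lambda\bigr)\ge(1-t)\Phi(\mu)+2a_K\sqrt{t(1-t)}>\Phi(\mu)
\]
for small $t>0$. Consequently, the partial derivatives of $\Phi$ with respect to the masses are all equal at $\mu$. As $\Phi$ is homogeneous of degree one, their common value is $\Phi(\mu)$. This means that
\[
\sum_{k\le K}\frac{a_kS_k(\mu)}{\mu(I_k(\lambda))^{1/2}}=\Phi(\mu)\le\cR_w(F)
\]
at every chosen point. The left-hand side depends only on $I_K(\lambda)$, so the inequality holds for all $\lambda\in F$.

For $k\le K$, the numbers $\nu_k^K(I):=\mu(I)^{1/2}/S_k(\mu)$, $I\in\D_k$, form a probability vector. By a diagonal argument, there is a sequence $K\to\infty$ along which these vectors converge for every $k$. Let $\nu_k$ be a probability measure which gives the limiting masses to the arcs of $\D_k$. By Fatou's lemma, the series in \eqref{eq:thin} is at most $\cR_w(F)$ on $F$.

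For the second assertion, if the measures $\nu_k^{(m)}$ work for a set $E_m$, then the measures $\sum_{m\ge1}2^{-m}\nu_k^{(m)}$ work for $\bigcup_mE_m$.
\end{proof}

\subsection{Operators with prescribed eigenvalues}

We carry out the construction on $\ell^p$, since this is needed in Section~3.

\begin{prop}\label{construction}
Let $1<p\le2$ and $q=p/(p-1)$. Let $0\le\ell_0<\ell_1<\cdots$ be integers, and let $\tau_1,\tau_2,\ldots$ be finite positive measures on $\T$ such that
\[
\Omega_n:=\Big(\sum_{j\ge1}\tau_j(\T)\min\{1,n2^{-\ell_{j-1}}\}^q\Big)^{1/q}<\infty,\qquad n\ge1.
\]
Let $E\subset\T$ be nonempty, and assume that for each $\lambda\in E$ there is $J\ge0$ with
\begin{equation}\label{eq:tail}
\sum_{j>J}\tau_j\bigl(I_{\ell_j}(\lambda)\bigr)^{1-p}<\infty.
\end{equation}
Then, for every $\varepsilon>0$, there is an invertible operator $T$ on $\ell^p$ such that
\[
E\subset\sigma_p(T),\qquad\|T^{\pm n}\|\le1+\varepsilon\Omega_n\quad(n\ge1).
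\]
If $E$ is an $F_\sigma$ set, we can arrange that $\sigma_p(T)=E$.
\end{prop}

\begin{proof}
Put $\eta=\varepsilon/(4\pi)$. By \eqref{eq:tail}, $E$ is a countable union of nonempty sets $F$ with the following property: for some $J$, the set $F$ lies in a single arc of $\D_{\ell_J}$, and
\begin{equation}\label{eq:smalltail}
\sum_{j>J}\tau_j\bigl(I_{\ell_j}(\lambda)\bigr)^{1-p}\le\eta^p,\qquad\lambda\in F.
\end{equation}
If $E$ is a countable union of closed sets, we intersect the sets $F$ with these, so that in addition $\overline F\subset E$.

For each such $F$, we shall construct an invertible operator $T_F$ on a space $\ell^p(\Gamma)$, with $\Gamma$ at most countable, such that
\begin{equation}\label{eq:piece}
F\subset\sigma_p(T_F)\subset\overline F,\qquad\|T_F^{\pm n}\|\le1+\varepsilon\Omega_n.
\end{equation}
The $\ell^p$-direct sum of the operators $T_F$, each repeated infinitely often, then has the required properties.

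Fix $F$ and $J$. For $j\ge J$, let $\mathcal F_j$ be the family of arcs of $\D_{\ell_j}$ which meet $F$. For $j>J$ and $I\in\mathcal F_j$, let $\widehat I$ be the arc of $\mathcal F_{j-1}$ containing $I$. Note that $\tau_j(I)>0$ by \eqref{eq:smalltail}. Choose points $\xi_I\in I\cap F$ by induction on $j$, taking $\xi_I=\xi_{\widehat I}$ whenever $\xi_{\widehat I}\in I$. Let $\xi_*$ be the point chosen in the unique arc of $\mathcal F_J$. For $f\colon F\to\mathbb C$, set
\[
\Delta_If:=f(\xi_I)-f(\xi_{\widehat I}),\qquad
[f]:=\Big(\sum_{j>J}\sum_{I\in\mathcal F_j}\tau_j(I)|\Delta_If|^q\Big)^{1/q}.
\]
Let $Y$ be the space of functions $f$ such that $[f]<\infty$ and $f(\xi_{I_{\ell_j}(\lambda)})\to f(\lambda)$ for every $\lambda\in F$. We equip it with the norm
\[
\|f\|:=\bigl(\eta^{-q}|f(\xi_*)|^q+[f]^q\bigr)^{1/q}.
\]
Every $f\in Y$ satisfies
\begin{equation}\label{eq:telescope}
f(\lambda)=f(\xi_*)+\sum_{j>J}\Delta_{I_{\ell_j}(\lambda)}f,\qquad\lambda\in F.
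\end{equation}
By H\"older's inequality and \eqref{eq:smalltail}, the series converges absolutely and has modulus at most $\eta[f]$. Hence
\begin{equation}\label{eq:sup}
\|f\|_\infty\le2\eta\|f\|.
\end{equation}

The value $f(\xi_*)$ and the differences $\Delta_If$ with $\xi_I\ne\xi_{\widehat I}$ can be prescribed freely, subject to finiteness of the norm. To see this, set the remaining differences equal to zero and define $f$ by \eqref{eq:telescope}. Every later arc containing $\xi_I$ has $\xi_I$ as its chosen point, so $f(\xi_I)$ is the partial sum ending at $I$. Thus $f$ belongs to $Y$ and has the prescribed differences. It follows that $Y$ is isometric to some $\ell^q(\Gamma)$.

Let $g$ be a Lipschitz function on $F$. The points $\xi_I$ and $\xi_{\widehat I}$ are at distance at most $2^{-\ell_{j-1}}$ when $I\in\mathcal F_j$, so $[g]\le\operatorname{Lip}(g)\,\Omega_1<\infty$. We have
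\[
\Delta_I(gf)=g(\xi_I)\Delta_If+f(\xi_{\widehat I})\Delta_Ig.
\]
Together with \eqref{eq:sup} and the continuity of $g$, this shows that $gf\in Y$ for all $f\in Y$, and that
\begin{equation}\label{eq:multiplier}
\|gf\|\le\bigl(\|g\|_\infty+2\eta[g]\bigr)\|f\|.
\end{equation}

Let $M_z$ be multiplication by the variable $z$ on $Y$. For $I\in\mathcal F_j$,
\[
|\Delta_Iz^{\pm n}|\le2\pi\min\{1,n2^{-\ell_{j-1}}\}.
\]
Hence \eqref{eq:multiplier} gives $\|M_z^{\pm n}\|\le1+4\pi\eta\Omega_n$. Applying \eqref{eq:multiplier} to $g(z)=(z-a)^{-1}$ with $a\notin\overline F$, we see that the spectrum of $M_z$ lies in $\overline F$.

Let $T_F$ be the Banach space adjoint of $M_z$, acting on $Y^*=\ell^p(\Gamma)$. Evaluation at $\lambda\in F$ is a bounded functional by \eqref{eq:sup}, and it is nonzero because $Y$ contains the constants. It is an eigenvector of $T_F$ with eigenvalue $\lambda$. This proves \eqref{eq:piece}.
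\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications $(5)\Rightarrow(1)\Rightarrow(2)$ are immediate, and $(3)\Rightarrow(4)$ is Lemma~\ref{duality}.

$(2)\Rightarrow(3)$. Choose a dense sequence of vectors as in (2), and multiply each by a small positive constant. We obtain a sequence $(y_i)$ which separates points and satisfies $\frac1n\sum_{t<n}\|T^{*t}y_i\|^2\le w_n^2$ for all $i$ and $n$. For $\lambda\in F_{i,m}$, choose an eigenvector $x(\lambda)$ as in \eqref{eq:Fim}. Then $\langle x(\lambda),T^{*t}y_i\rangle=\lambda^t$. Proposition~\ref{martingale} therefore applies to each nonempty set $E\cap F_{i,m}$, and these sets cover $E$.

$(4)\Rightarrow(5)$. We may assume that $w_1=1$. Let $U(\lambda)$ denote the sum in \eqref{eq:thin}. For $0<t\le1$, put $\kappa(t):=\max\{k:W_k^{-2}\ge t\}$. The set on which $\kappa=k$ has length $a_k$, so
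\[
U(\lambda)=\int_0^1\frac{dt}{\nu_{\kappa(t)}(I_{\kappa(t)}(\lambda))}.
\]
For $j\ge0$, let $k_j:=\kappa(16^{-j})$, and let $\rho_j$ be the average of the measures $\nu_{\kappa(t)}$ over $16^{-j-1}<t\le16^{-j}$. For such $t$ we have $I_{\kappa(t)}(\lambda)\subset I_{k_j}(\lambda)$. By convexity of $u\mapsto1/u$,
\begin{equation}\label{eq:rho}
\sum_{j\ge0}\frac{16^{-j}}{\rho_j(I_{k_j}(\lambda))}\le\frac{16}{15}U(\lambda)<\infty,\qquad\lambda\in E.
\end{equation}

The levels $k_j$ may repeat, so we spread them out. Define
\[
\ell_j:=\max_{0\le i\le j}\bigl(k_i+3(j-i)\bigr).
\]
Then $\ell_j\ge k_j$ and $\ell_{j+1}\ge\ell_j+3$. Let $i=i(j)$ attain the maximum, and let $\tau_j$ be the measure which distributes the mass $16^j\rho_i(I)$ uniformly over each $I\in\D_{k_i}$. Then $\tau_j(\T)=16^j$ and
\[
\frac1{\tau_j(I_{\ell_j}(\lambda))}=2^{-(j-i)}\,\frac{16^{-i}}{\rho_i(I_{k_i}(\lambda))}.
\]
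The sum of these terms over $j$ is at most twice the sum in \eqref{eq:rho}. Thus \eqref{eq:tail} holds with $p=2$.

It remains to estimate $\Omega_n$. Let $r\ge0$ be the least integer with $n<2^{\ell_r+1}$. Then
\[
\Omega_n^2\le\sum_{1\le j\le r}16^j+4\sum_{j>r}16^j\,64^{-(j-1-r)}\le100\cdot16^r.
\]
If $r\ge1$, then $n\ge2^{k_{r-1}+1}$, and so $w_n>4^{r-1}$ by the definition of $k_{r-1}$. The last inequality also holds when $r=0$. Hence $\Omega_n\le40w_n$, and (5) follows from Proposition~\ref{construction}.

If $E$ is a $w$-thin $F_\sigma$ set, the same proposition gives $\sigma_p(T)=E$; the empty set is realized by $T=0$. Conversely, if $\|T^n\|=\mathcal O(w_n)$, then $\sigma_p(T)\cap\T$ is $w$-thin by $(1)\Rightarrow(4)$, and it is the union of the closed sets \eqref{eq:Fim}.
\end{proof}

\section{Critical exponents on spaces of Fourier type \texorpdfstring{$p$}{p}}

Recall that $\lbox F$ and $\ubox F$ are the lower and upper limits of $k^{-1}\log_2N_k(F)$. We write $E_m\uparrow E$ when $(E_m)$ is an increasing sequence of sets with union $E$. The \emph{packing dimension} \cite{Fal} and the \emph{directed lower packing dimension} \cite{Zin} of $E$ are
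\[
\dimP E=\inf_{E_m\uparrow E}\,\sup_m\,\ubox E_m,\qquad
\dimD E=\inf_{E_m\uparrow E}\,\sup_m\,\lbox E_m.
\]
They satisfy
\[
\dimH E\le\dimD E\le\dimP E\le\ubox E.
\]

Let $1<p\le2$ and $q=p/(p-1)$. A Banach space $X$ has \emph{Fourier type $p$} if there is a constant $C_X$ such that
\[
\Big(\sum_{n\in\mathbb Z}\|\widehat f(n)\|^q\Big)^{1/q}\le C_X\|f\|_{L^p(\T;X)},\qquad f\in L^p(\T;X).
\]
Hilbert spaces have Fourier type $2$, and $\ell^p$ has Fourier type $p$. For $p=2$, the following theorem shows that both parts of Theorem~\ref{known} hold with $\dimD E$.

\begin{thm}\label{exponents}
Let $1<p\le2$, let $q=p/(p-1)$, and let $E\subset\T$ be nonempty. If $T$ acts on a separable space of Fourier type $p$ and $E\subset\sigma_p(T)$, then:
\begin{enumerate}
\item $\sum_{n\ge1}n^{\alpha-1}\|T^n\|^{-q}<\infty$ whenever $0<\alpha<\dimD E$;
\item if $\|T^n\|=\mathcal O(n^{\alpha/q})$ for some $\alpha\ge0$, then $\alpha\ge\dimP E$.
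\end{enumerate}
Conversely:
\begin{enumerate}
\setcounter{enumi}{2}
\item if $\beta>\dimD E$, there is an operator $T$ on $\ell^p$ with $E\subset\sigma_p(T)$ and $\sum_{n\ge1}n^{\beta-1}\|T^n\|^{-q}=\infty$;
\item if $\beta>\dimP E$, there is an operator $T$ on $\ell^p$ with $E\subset\sigma_p(T)$ and $\|T^n\|=\mathcal O(n^{\beta/q})$.
\end{enumerate}
\end{thm}

The first half follows from the next lemma. Its proof is the Fourier coefficient argument of \cite{Nik,Ran}, except that we choose a new measure at every scale. This is what allows us to go beyond Hausdorff dimension.

\begin{lemma}\label{onescale}
Let $T$ act on a separable space $X$ of Fourier type $p$, and let $E\subset\sigma_p(T)\cap\T$ be nonempty. There are sets $E_m\uparrow E$ and constants $C_m$ such that
\begin{equation}\label{eq:onescale}
N_k(E_m)\sum_{n=1}^{2^{k-1}}\|T^n\|^{-q}\le C_m2^k,\qquad k,m\ge1.
\end{equation}
\end{lemma}

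\begin{proof}
Take the functionals $y_i$ in \eqref{eq:Fim} of norm at most one, and put $E_m:=E\cap\bigcup_{i\le m}F_{i,m}$. Then $E_m\uparrow E$. Since $N_k$ is subadditive, it suffices to prove the estimate for a single nonempty set $F=F_{i,m}$.

Let $\Lambda\subset F$ contain one point from each of the $N=N_k(F)$ arcs of $\D_k$ which meet $F$. For $\lambda\in\Lambda$, let $x(\lambda)$ be an eigenvector as in \eqref{eq:Fim}, and let $A_\lambda$ be the open arc of length $2^{-k}$ centered at $\lambda$. No point belongs to more than two of these arcs. Hence the function
\[
f:=\frac{2^k}N\sum_{\lambda\in\Lambda}\mathbf 1_{A_\lambda}\,x(\lambda)
\]
satisfies $\|f\|_{L^p(\T;X)}\le2m(2^k/N)^{1/q}$. For $1\le n\le2^{k-1}$,
\[
\widehat f(n)=\frac{\sin(\pi n2^{-k})}{\pi n2^{-k}}\cdot\frac1N\sum_{\lambda\in\Lambda}\lambda^{-n}x(\lambda),
\qquad\text{so}\qquad
\langle T^n\widehat f(n),y_i\rangle\ge\frac2\pi.
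\]
Thus $\|T^n\|^{-1}\le\frac\pi2\|\widehat f(n)\|$. Taking $q$-th powers and summing, we obtain
\[
\sum_{n=1}^{2^{k-1}}\|T^n\|^{-q}\le(\pi mC_X)^q\,\frac{2^k}N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exponents}]
(1). Let $(E_m)$ be given by Lemma~\ref{onescale}, and choose $\gamma$ with $\alpha<\gamma<\dimD E$. For some $m$ we have $N_k(E_m)\ge2^{\gamma k}$ for all large $k$. By \eqref{eq:onescale}, the terms with $2^{k-2}<n\le2^{k-1}$ contribute $\mathcal O(2^{(\alpha-\gamma)k})$ to the series, which therefore converges.

(2). Under this assumption, \eqref{eq:onescale} gives $N_k(E_m)=\mathcal O(2^{\alpha k})$ for every $m$. Hence $\dimP E\le\alpha$.

(3) and (4). Both conclusions become weaker as $\beta$ increases, so we may assume that $\beta<2$. Choose $\gamma$ larger than the relevant dimension and such that $\delta:=\beta-\gamma$ lies in $(0,1)$.

In case (3), there are sets $E_m\uparrow E$ and integers $1\le r_1<r_2<\cdots$ with $N_{r_m}(E_m)\le2^{\gamma r_m}$. We then put $\mathcal K:=\{r_m:m\ge1\}$. In case (4), we can require that $N_k(E_m)\le2^{\gamma k}$ for all $k\ge r_m$, and we put $\mathcal K:=\{k:k\ge r_1\}$.

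In both cases, let $G_k:=E_m$ for $r_m\le k<r_{m+1}$, and $G_k:=\varnothing$ for $k<r_1$. Put $\gamma':=\max\{1,\gamma\}$. For every $r\in\mathcal K$,
\begin{equation}\label{eq:Gk}
N_k(G_k)\le2^{\gamma r}\quad(k\le r),\qquad
N_k(G_k)\le2^{\gamma r+\gamma'(k-r)}\quad(k>r).
\end{equation}
The first bound follows from monotonicity. For the second, let $r'$ be the largest element of $\mathcal K$ not exceeding $k$. Then $r'\ge r$ and $G_k=G_{r'}$, so $N_k(G_k)\le2^{k-r'}2^{\gamma r'}$.

We apply Proposition~\ref{construction} with $\ell_k=k$. Let $\tau_k$ give mass $2^{\delta k}$ to each arc of $\D_k$ which meets $G_k$, and no mass to the other arcs. Every $\lambda\in E$ belongs to $G_k$ for large $k$, so \eqref{eq:tail} holds. If $r\in\mathcal K$ and $n\le2^r$, then \eqref{eq:Gk} yields
\[
\Omega_n^q\le\sum_{1\le k\le r}2^{\delta k+\gamma r}
+\sum_{k>r}2^{\delta k+\gamma r+\gamma'(k-r)}\,2^{q(r-k+1)}\le C2^{\beta r},
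\]
because $\delta+\gamma'<2\le q$. We obtain an operator $T$ on $\ell^p$ with $E\subset\sigma_p(T)$ and
\[
\|T^n\|^q\le C'2^{\beta r},\qquad r\in\mathcal K,\quad 1\le n\le2^r.
\]
In case (4), this is the desired estimate. In case (3), it shows that the sum of $n^{\beta-1}\|T^n\|^{-q}$ over $2^{r-1}<n\le2^r$ is bounded below by a positive constant, uniformly for $r\in\mathcal K$. Hence the series diverges.
\end{proof}

\begin{example}\label{ex:dimensions}
There are compact sets $E_0,E_1\subset\T$ such that
\[
\dimD E_j=0,\qquad\dimP E_j=1,\qquad\dimH(E_0\cup E_1)=0,\qquad\dimD(E_0\cup E_1)=1.
\]
By Theorem~\ref{exponents}, each of the two bounds in Theorem~\ref{known} can therefore miss the critical exponent by $1$. In particular, part (2) of that theorem becomes false if the upper box dimension is replaced by the Hausdorff dimension.

Let $t_i=(i+1)!$. For $j=0,1$, put
\[
A_j:=\N\setminus\bigcup_{i\ge0}(t_{4i+2j},t_{4i+2j+1}],\qquad
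E_j:=\Big\{\sum_{k\in A_j}\epsilon_k2^{-k}\bmod1:\ \epsilon_k\in\{0,1\}\Big\}.
\]
Write $A_j(k)=|A_j\cap[1,k]|$. Since $t_i/t_{i+1}\to0$, the ratio $A_j(k)/k$ has lower limit $0$ and upper limit $1$. Moreover, $\max\{A_0(k),A_1(k)\}/k\to1$, because for $i\ge1$,
\[
A_1(k)\ge k-t_{4i-1}\quad(t_{4i}<k\le t_{4i+2}),\qquad
A_0(k)\ge k-t_{4i+1}\quad(t_{4i+2}<k\le t_{4i+4}).
\]
For every nonempty relatively open set $V\subset E_j$, the number $N_k(V)$ is comparable to $2^{A_j(k)}$, with constants depending on $V$. Thus $\lbox E_j=0$, which gives the two dimensions equal to $0$.

For the other two, note that $N_k(\overline G)\le2N_k(G)$ for every set $G$. If $G_m\uparrow E_j$, then by Baire's theorem some $\overline{G_m}$ contains such a set $V$, and so $\ubox G_m=1$. If $G_m\uparrow E_0\cup E_1$, then some $\overline{G_m}$ contains such a set for both values of $j$, and so $\lbox G_m=1$.
\end{example}

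\section{On covering conditions and regular sets}

The Cauchy--Schwarz inequality gives $S_k(\mu)^2\le N_k(F)$ when $\mu$ is carried by $F$. Theorem~\ref{main} thus contains the following sufficient condition, which is close in spirit to the results of \cite{EFR}.

\begin{cor}\label{covering}
If $E$ is a countable union of sets $F$ such that $\sum_ka_kN_k(F)<\infty$, then $E$ is $w$-thin.
\end{cor}

For regular sets this condition is also necessary. In that case the martingale argument applies to the norms $\|T^n\|$ themselves, and not only to their nondecreasing majorants.

\begin{thm}\label{endpoint}
Let $0<s\le1$, and let $E\subset\T$ be a compact set carrying a probability measure $\mu$ such that, for some constant $C$,
\begin{equation}\label{eq:regular}
N_k(E)\le C2^{sk},\qquad\mu(I)\le C2^{-sk}\qquad(k\ge0,\ I\in\D_k).
\end{equation}
Then every operator $T$ on a separable Hilbert space $H$ with $E\subset\sigma_p(T)$ satisfies
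\[
\sum_{n\ge1}n^{s-1}\|T^n\|^{-2}<\infty.
\]
Conversely, if a weight $w$ satisfies $\sum_{n\ge1}n^{s-1}w_n^{-2}<\infty$, there is an operator $T$ on $\ell^2$ with $\sigma_p(T)\cap\T=E$ and $\|T^n\|=\mathcal O(w_n)$.
\end{thm}

Condition \eqref{eq:regular} holds for every Ahlfors $s$-regular compact set, for example the middle-thirds Cantor set with $s=\log2/\log3$. For $s=1$, the first assertion is Nikolski's theorem on sets of positive measure \cite{Nik}. For $s<1$, these sets have zero $s$-capacity, so arguments based on measures of finite $s$-energy do not apply.

\begin{proof}
Take the vectors $y_i$ in \eqref{eq:Fim} of norm at most one. One of the closed sets $F=E\cap F_{i,m}$ has positive $\mu$-measure. Choose eigenvectors $x(\lambda)$, $\lambda\in F$, as in \eqref{eq:Fim}, and fix a large integer $K$. We restrict $\mu$ to $F$, normalize it, and move the mass of each arc of $\D_K$ to a point of $F$ in that arc. The resulting finitely supported measure is still denoted by $\mu$. It satisfies \eqref{eq:regular} for $k\le K$, with a larger constant $C$ which does not depend on $K$.

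Choose an integer $r\ge1$ with $12C^22^{-sr}\le1$, put $c:=4^{-r}/16$, and choose an integer $L\ge r$ with $\pi^24^{-L}\le c$. Let $P_k$ be the orthogonal projection $\E_{k+L}-\E_k$. We claim that
\begin{equation}\label{eq:oscillation}
\|P_kz^n\|_{L^2(\mu)}^2\ge c,\qquad 2\le k\le K-L,\quad2^{k-2}<n\le2^{k-1}.
\end{equation}

The arcs $I\in\D_k$ with $\mu(I)\ge2^{-sk}/(2C)$ carry at least half of the mass. Let $I$ be such an arc and let $\lambda\in I$. The points within distance $2^{-k-r}$ of $\lambda$ have total mass at most $3C2^{-s(k+r)}\le\mu(I)/2$. Any other point $\lambda'\in I$ is at a distance $d$ from $\lambda$ with $2^{-r-2}\le nd\le1/2$, and so $|\lambda^n-\lambda'^n|\ge4nd\ge2^{-r}$. It follows that
\[
\|z^n-\E_kz^n\|_{L^2(\mu)}^2
=\sum_{\substack{I\in\D_k\\ \mu(I)>0}}\frac1{2\mu(I)}\iint_{I\times I}|\lambda^n-\lambda'^n|^2\,d\mu(\lambda)\,d\mu(\lambda')
\ge\frac{4^{-r}}8=2c.
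\]
On the other hand, $|z^n-\E_{k+L}z^n|\le\pi2^{-L}$ almost everywhere. Pythagoras' theorem now gives \eqref{eq:oscillation}.

For $k$ and $n$ as in \eqref{eq:oscillation}, put $u_n:=\int\lambda^{-n}(P_kx)(\lambda)\,d\mu(\lambda)$. Since $\langle x(\lambda),T^{*n}y_i\rangle=\lambda^n$, we have
\begin{equation}\label{eq:un}
\|T^n\|\,\|u_n\|\ge\langle u_n,T^{*n}y_i\rangle=\|P_kz^n\|_{L^2(\mu)}^2\ge c.
\end{equation}
To bound $u_n$ from above we use the large sieve, by Gallagher's argument (see \cite{Mon}). If $Q$ is a trigonometric polynomial of degree at most $2^k$, then
\[
\sum_{I\in\D_k}\sup_I|Q|^2\le2^k\int_0^1|Q|^2\,d\theta+2\int_0^1|QQ'|\,d\theta
\le14\cdot2^k\|Q\|_{L^2(\T)}^2.
\]
Hence $\|Q\|_{L^2(\mu)}^2\le14C2^{(1-s)k}\|Q\|_{L^2(\T)}^2$. The dual inequality, applied to each coordinate of $P_kx$ in an orthonormal basis of $H$, gives
\[
\sum_{2^{k-2}<n\le2^{k-1}}\|u_n\|^2\le14C\,2^{(1-s)k}\|P_kx\|_{L^2(\mu;H)}^2.
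\]
In this range $n^{s-1}\le4\cdot2^{(s-1)k}$. By orthogonality of martingale differences, $\sum_k\|P_kx\|_{L^2(\mu;H)}^2\le Lm^2$. Combining these facts with \eqref{eq:un}, we get
\[
\sum_{n=2}^{2^{K-L-1}}n^{s-1}\|T^n\|^{-2}\le56\,Cc^{-2}Lm^2.
\]
The right-hand side does not depend on $K$, and the first assertion follows.

For the converse, monotonicity of $w$ and the hypothesis give $\sum_k2^{sk}W_k^{-2}<\infty$. Since $a_k\le W_k^{-2}$, the set $E$ is $w$-thin by Corollary~\ref{covering}. We conclude by Theorem~\ref{main}.
\end{proof}

Our last example shows that, for general sets, the measures in Definition~\ref{thin} cannot be replaced by covering numbers.

\begin{example}
Let $w_n=n^{1/4}$, so that $a_k$ is a constant multiple of $2^{-k/2}$. There is a compact $w$-thin set which does not satisfy the hypothesis of Corollary~\ref{covering}.

Assign distinct positive integers $c(u)$ to the finite binary words $u$. For $m>\max\{|u|,c(u)\}$, the \emph{$m$-successors} of $u$ are the words
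\[
u\,0^{m-|u|-1}\,1\,v,\qquad v\in\{0,1\}^{m-c(u)}.
\]
They all have length $\ell(u,m):=2m-c(u)$. Let $\mathcal W$ be the smallest set of words which contains the empty word and all successors of its elements. Let $e(u)\in\T$ be the point with binary expansion $u000\ldots$, and let $E$ be the closure of $\{e(u):u\in\mathcal W\}$.

The position of the first $1$ after $u$ determines $m$, so no successor of $u$ is a prefix of another. Consequently, the expansion of a nondyadic point of $E$ is the limit of a chain $u_0,u_1,\ldots$, where $u_0$ is empty and $u_{i+1}$ is an $m_i$-successor of $u_i$.

We first show that $E$ is $w$-thin. Let $\sigma_{u,m}$ be the uniform probability measure on the points $e(u')$, where $u'$ runs over the $m$-successors of $u$. Let $\nu_k$ be the normalization of
\[
\sum_{u\in\mathcal W}\sum_m2^{-c(u)/4}\,2^{-|k-\ell(u,m)|/4}\,\sigma_{u,m}.
\]
The total mass of this sum is bounded independently of $k$. Let $\lambda\in E$ be nondyadic, with chain $(u_i)$. Then $\nu_k(I_k(\lambda))>0$ for every $k$. Suppose that $m_i\le k<m_{i+1}$, and write $\ell=\ell(u_i,m_i)$. The points $\lambda$ and $e(u_{i+1})$ have the same first $k$ digits, so
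\[
\sigma_{u_i,m_i}(I_k(\lambda))=2^{m_i-\min\{k,\ell\}}=2^{-k/2}\,2^{c(u_i)/2}\,2^{|k-\ell|/2}.
\]
Therefore
\[
\frac{a_k}{\nu_k(I_k(\lambda))}\le C\,2^{-c(u_i)/4}\,2^{-|k-\ell|/4}.
\]
The integers $c(u_i)$ are distinct, so summation over $k$ and $i$ gives \eqref{eq:thin}. The dyadic points form a countable set, which is $w$-thin by Corollary~\ref{covering}. Hence $E$ is $w$-thin.

Now let $V$ be a nonempty relatively open subset of $E$. It contains $e(u)$ for some $u\in\mathcal W$, and hence the support of $\sigma_{u,m}$ for all large $m$. For $k=\ell(u,m)$, this gives $2^{-k/2}N_k(V)\ge2^{-c(u)/2}$. Thus $\sum_ka_kN_k(V)=\infty$. By Baire's theorem, every countable cover of $E$ has a member $F$ whose closure contains such a set $V$. Since $N_k(\overline F)\le2N_k(F)$, we obtain $\sum_ka_kN_k(F)=\infty$.
\end{example}

\end{document}
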